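\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Symmetric extensions of Wishart matrices]
{Symmetric extensions of Wishart matrices and antidegradable random channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60B20, 46L54, 81P45}
\keywords{Wishart matrix, free Poisson law, symmetric extension, quantum capacity}

\begin{abstract}
We determine, for every $k\geq2$, the exact threshold for $k$-extendibility of a random induced state on $\mathbb C^n\otimes\mathbb C^d$ with environment of dimension $s\sim cnd$. The transition occurs where the limiting fidelity with the maximally mixed state equals $1-1/k$. This answers questions of Lancien and of Collins and Nechita. It follows that, in large dimension, almost all states are $3$-extendible and not $4$-extendible, and that almost all quantum channels are antidegradable, hence have zero quantum and private capacity.
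\end{abstract}

\maketitle

\section*{Introduction}

A random induced state on $\mathbb C^n\otimes\mathbb C^d$ is a normalized Wishart matrix, $\rho=W/Tr(W)$. Here $W=\frac1sGG^*$, and $G$ is an $nd\times s$ matrix of independent standard complex Gaussians. For $s=nd$ one obtains the uniform measure on the convex body of states \cite{zso}. When $s/nd\to c$, the eigenvalue distribution of $W$ tends to the free Poisson law $\mu_c$ of mean $1$ and variance $1/c$.

A basic problem is to find, for a given entanglement test, the value of $s$ at which the test stops detecting $\rho$. For $n=d$, the following answers are known:
\begin{enumerate}
\item The partial transposition test has threshold $4d^2$, by Aubrun \cite{aub}.

\item The realignment test has threshold $(8/3\pi)^2d^2$, by Aubrun and Nechita \cite{ane}.

\item Entanglement itself persists until $s$ is of order at least $d^3$, by Aubrun, Szarek and Ye \cite{asy}.
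\end{enumerate}

The standard family of tests leading all the way to separability is that of symmetric extensions \cite{dps}. A state on $A\otimes B$ is called $k$-extendible if there is a state on $A\otimes B_1\otimes\ldots\otimes B_k$, with each $B_i$ a copy of $B$, having it as marginal on every $A\otimes B_i$. A state is separable precisely when it is $k$-extendible for all $k$. The case $k=2$ matters in communication theory too: a channel has a $2$-extendible Choi matrix precisely when it is antidegradable, meaning that the environment can reproduce its output \cite{mlu}.

The threshold problem for these tests was studied by Lancien \cite{lan}. She proved that $\rho$ is typically not $k$-extendible for $c<(k-1)^2/4k$, and asked what happens above this value. General convexity estimates, of the kind used in \cite{asy}, lose constants and logarithmic factors here. Collins and Nechita list as an open problem, in \cite[Section 9]{cne}, that of finding a constant $c$ for which $\rho$ is typically $k$-extendible. Unlike (1) and (2), this is not a question on the spectrum of one matrix. One has to decide whether a random semidefinite program is feasible.

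We solve this problem for every $k$. With $f(c)=\int\sqrt x\,d\mu_c(x)$, the answer is:

\medskip

\noindent {\bf Theorem.} {\em Fix $k\geq2$, and let $n,d\to\infty$, with $\log n\asymp\log d$ and $s/nd\to c\in(0,\infty)$. With probability tending to $1$, the state $\rho$ is $k$-extendible if $f(c)^2>1-1/k$, and is not $k$-extendible if $f(c)^2<1-1/k$.}

\medskip

The number $f(c)^2$ is the limit of the fidelity between $\rho$ and the maximally mixed state. The equation $f(c)^2=1-1/k$ has a unique solution $c_k$, whose first values are, numerically:
$$\begin{array}{c|cccc}
k&2&3&4&5\\ \hline
c_k&0.592&0.875&1.096&1.336\\
(k-1)^2/4k&0.125&0.333&0.563&0.800
\end{array}$$

On random states, the $k$-extendibility test beats realignment exactly for $k\geq3$, and partial transposition exactly for $k\geq16$. The sufficient conditions found in \cite{lan} were $k\geq5$ and $k\geq17$. Since $c_2<1$, the theorem also shows that a uniformly distributed channel has zero quantum capacity with probability tending to $1$. This cannot be obtained from the partial transposition, because of (1).

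Our method comes from the work of Banica and Nechita \cite{bne} on block-modified Wishart matrices $(id\otimes\varphi)W$. Their idea is to expand such matrices by the Wick formula, to read the terms as diagrams, and to recognize free Poisson variables in the leading terms. We apply it to the $k$ maps $\varphi_i(x)=1\otimes\ldots\otimes x\otimes\ldots\otimes1$ simultaneously. The matrices $W_i=(id\otimes\varphi_i)W$ become free, and for free variables the extension problem has an explicit solution.

Convergence of moments is not sufficient for either half of the theorem. An extension might live on a few outlying eigenvectors, and an approximate extension has to be made exact, although $W$ is singular near $c_2$ and $c_3$. We therefore apply the Wick formula one factor at a time, as an operator on a Hilbert space of diagrams. This gives norm bounds for the $W_i$, for their partial traces, and for the linear map which has to be inverted in order to correct the marginals.

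Several ingredients have a history. Asymptotic freeness of matrices acting on overlapping tensor legs is studied in \cite{lan}, \cite{npa}. Norm convergence originates in \cite{hth}, and versions for independent tensor GUE matrices are in \cite{cgv}, \cite{cyu}. Writing an operation on trace polynomials as its free limit plus a small remainder is a technique of \cite{ceb}, \cite{dhk}. The Fock space estimates of Section 1 adapt arguments from \cite{aos}, \cite{ha1}, \cite{ha2}, \cite{leh}, \cite{rxu}.

There are four sections. Section 1 solves the limiting problem, Section 2 contains the Wick calculus, Section 3 inverts the marginal map, and Section 4 proves the theorem and its consequences.

\section{Free Poisson variables}

We fix $k\geq2$ and $c>0$, and we set $a=c^{-1/2}$. The law $\mu_c$ has an atom of mass $\max(1-c,0)$ at $0$. Its remaining part is supported by $[(1-a)^2,(1+a)^2]$, and is given by:
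$$d\mu_c=\frac2\pi\cdot\frac{\sin^2\phi}{x}\,d\phi,\qquad x=|1+ae^{i\phi}|^2,\quad 0\leq\phi\leq\pi$$

\begin{proposition}\label{threshold}
With $H(z)={}_2F_1(-\frac12,\frac12;2;z)$ we have $f(c)=H(1/c)$ for $c\geq1$, and $f(c)=\sqrt c\,H(c)$ for $c\leq1$. The function $f$ increases strictly from $0$ to $1$, and $f(1)=8/3\pi$. Thus $c_k$ is well defined, and $c_k=\frac k4+\frac1{16}+O(1/k)$.
\end{proposition}

\begin{proof}
We have $f(c)=\frac1\pi\int_0^\pi(1-\cos2\phi)|1+ae^{i\phi}|^{-1}d\phi$. For $a<1$, the binomial expansion, with $b_j=\binom{-1/2}{j}$ and $b_{-1}=0$, gives:
$$f(c)=\sum_{j\geq0}(b_j^2-b_{j-1}b_{j+1})a^{2j}=H(a^2)=1-\frac{a^2}8-\frac{a^4}{64}-\ldots$$

The case $a>1$ follows from $|1+ae^{i\phi}|=a|1+a^{-1}e^{i\phi}|$, and the case $a=1$ by continuity. All the nonconstant coefficients of $H$ are negative, so $f$ increases on $[1,\infty)$. The Gauss summation formula gives $H(1)=8/3\pi$ and $H'(1)=-2/3\pi$. Thus for $c<1$ we have $H(c)+2cH'(c)\geq H(1)+2H'(1)>0$, and $f$ increases there too. The last assertion follows from $H(z)^2=1-z/4-z^2/64+O(z^3)$.
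\end{proof}

We use the Fock space model of free probability, see \cite{nsp}, \cite{vdn}. Let $\mathcal F$ be the full Fock space over $\mathbb C^k$, with vacuum $\Omega$ and creation operators $\ell_1,\ldots,\ell_k$. The vectors $\ell_I\Omega$, with $I$ ranging over the finite sequences in $\{1,\ldots,k\}$, form an orthonormal basis. The variables
$$w_i=(1+a\ell_i)(1+a\ell_i^*)$$
are free, and each has law $\mu_c$ and spectrum $supp(\mu_c)$. The unital $C^*$-algebra $\mathcal A$ that they generate is the reduced free product of $k$ copies of $C(supp(\mu_c))$, and the vacuum state $\tau$ is a faithful trace on it.

A reduced word is a product $g_1(w_{i_1})\ldots g_m(w_{i_m})$, with $\int g_jd\mu_c=0$ and with consecutive indices distinct. The empty word is $1$. The trace-preserving conditional expectation $\mathcal E:\mathcal A\to C^*(1,w_1)$ vanishes on the reduced words having an index different from $1$.

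Let $\Pi_i=1-\ell_i\ell_i^*$. There is an identification $\mathcal F=L^2(\mu_c)\otimes\Pi_i\mathcal F$ under which $w_i$ is the multiplication by $x$ on the first factor, and $\Pi_i$ is the projection onto the constants in that factor. Also, $\sum_i\Pi_i=k-1+|\Omega\rangle\langle\Omega|$.

The obstruction to extendibility will be the following bound, of the type in \cite{aos}, \cite{leh}.

\begin{proposition}\label{witness}
If $h$ is continuous and strictly positive on $supp(\mu_c)$, then:
$$h(w_1)+\ldots+h(w_k)\geq\frac{k-1}{\int h^{-1}d\mu_c}$$
\end{proposition}

\begin{proof}
For $\psi\in L^2(\mu_c)$ we have $|\int\psi|^2\leq\int h^{-1}\int h|\psi|^2$. Thus $\Pi_i\leq(\int h^{-1})h(w_i)$, and we sum over $i$.
\end{proof}

To construct extensions we use a series appearing in Haagerup's approach to the $R$-transform \cite{ha2}.

\begin{lemma}\label{series}
Let $g$ be real and continuous on $supp(\mu_c)$, with $\int g\,d\mu_c=1$ and $\int g^2d\mu_c<k/(k-1)$. Set $u_i=g(w_i)-1$. Then the series
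$$\xi=1+\sum_{m\geq1}\ \sum_{i_1\neq i_2\neq\ldots\neq i_m}u_{i_1}\ldots u_{i_m}$$
converges in norm, as does the series $\xi_i$ obtained by removing the terms with $i_1=i$. The element $\xi$ is self-adjoint and invariant under permutations of the indices, and:
\begin{enumerate}
\item $\xi=g(w_i)\xi_i$ for any $i$, and $\sum_i\xi_i=(k-1)\xi+1$.

\item $\mathcal E(\xi)=g(w_1)$, and $\mathcal E(\xi^2)=\|\xi_1\Omega\|^2g(w_1)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convergence is a Haagerup type inequality \cite{ha1}, \cite{rxu}. Let $v=\int g^2d\mu_c-1$, so that $(k-1)v<1$. Since $\Pi_iu_i\Pi_i=0$, we can write:
$$u_i=C_i+D_i+C_i^*,\qquad C_i=(1-\Pi_i)u_i\Pi_i,\qquad D_i=(1-\Pi_i)u_i(1-\Pi_i)$$

The projections $1-\Pi_i$ are mutually orthogonal. Thus the row $(C_1,\ldots,C_k)$ has norm $\sqrt v$, and $(D_i+C_i^*)(C_j+D_j)$ vanishes termwise for $i\neq j$. In a word of length $m$, only the $2m+1$ patterns $C\ldots CC^*\ldots C^*$ and $C\ldots CDC^*\ldots C^*$ survive.

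Fix a pattern, and the index of its letter $D$ if there is one, and sum over any set of words of length $m$. The result factors as a row of products of $C$'s, times a scalar $0$-$1$ matrix tensored with $1$ or $D_i$, times a column of products of $C^*$'s. The scalar matrix has at most $k(k-1)^{m-1}$ nonzero entries. So the terms of length $m$ contribute $O(m((k-1)v)^{(m-1)/2})$ in norm, which is summable.

The symmetry assertions and (1) follow by rearranging the words, and $\mathcal E(\xi)=1+u_1$. Finally, $\xi_1\Omega\in\Pi_1\mathcal F$ gives $\tau(\xi_1^*h(w_1)\xi_1)=\|\xi_1\Omega\|^2\int h\,d\mu_c$ for any $h$. Thus $\mathcal E(\xi_1\xi_1^*)=\|\xi_1\Omega\|^2$, and we conclude with $\xi^2=g(w_1)\xi_1\xi_1^*g(w_1)$.
\end{proof}

For the rest of this section we assume $c>c_k$ and $c\neq1$. The support projection $p_i$ of $w_i$ is then a continuous function of $w_i$. By Cauchy-Schwarz, its trace $\gamma=\min(c,1)$ satisfies $\gamma\geq f(c)^2>1-1/k$. We let $p=p_1\wedge\ldots\wedge p_k$.

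\begin{lemma}\label{support}
The projections $p_i$ and $p$ have the following properties:
\begin{enumerate}
\item If $p_iv_i=0$ for any $i$, then $\|\sum_iv_i\|^2\geq\delta^2\sum_i\|v_i\|^2$, where:
$$\delta=\sqrt\gamma-\sqrt{(k-1)(1-\gamma)}>0$$

\item Let $\zeta,\zeta_i$ be the series of Lemma \ref{series} for $g(w_i)=p_i/\gamma$. There is $\theta>0$ such that $p=\theta p_1\zeta_1=\theta\zeta_1^*p_1$ and $\mathcal E(p)=\theta p_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $\Pi_i(1-p_i)\Pi_i=(1-\gamma)\Pi_i$ we get $\|\Pi_iv_i\|^2\leq(1-\gamma)\|v_i\|^2$. With $\Pi_i'=\Pi_i-|\Omega\rangle\langle\Omega|$, the projection of $\sum_iv_i$ onto $\Omega^\perp$ is:
$$\sum_i(1-\Pi_i)v_i+\sum_i\Pi_i'v_i$$

The first sum is orthogonal, so its squared norm is at least $\gamma\sum_i\|v_i\|^2$. Since $\sum_i\Pi_i'\leq k-1$, the squared norm of the second is at most $(k-1)(1-\gamma)\sum_i\|v_i\|^2$.

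(2) Lemma \ref{series} applies because $1/\gamma<k/(k-1)$, and shows that $\zeta=p\zeta p$. On the range of $p$, every $u_i$ acts as the scalar $1/\gamma-1\geq0$. Thus $\zeta$ is a strictly positive multiple of $p$, and the formulae follow from Lemma \ref{series}.
\end{proof}

We can now solve the free extension problem.

\begin{theorem}\label{free}
There are $\kappa>0$ and a permutation-invariant $\sigma_\infty\in\mathcal A$ such that:
$$\sigma_\infty=p\sigma_\infty p\geq\kappa p,\qquad\mathcal E(\sigma_\infty)=w_1$$
\end{theorem}

\begin{proof}
Take $g(x)=\sqrt x/f(c)$. The condition $\int g^2d\mu_c<k/(k-1)$ is exactly $c>c_k$. By Lemma \ref{series} we have $\xi=p\xi p$, and a positive multiple $\sigma_\infty$ of $\xi^2$ satisfies $\mathcal E(\sigma_\infty)=w_1$.

Let $g^+(x)=1/g(x)$ for $x\neq0$, and $g^+(0)=0$. This function is bounded on $supp(\mu_c)$, and $p_i\xi_i=g^+(w_i)\xi$. Multiplying $\sum_i\xi_i=(k-1)\xi+1$ by $p$ gives:
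$$p=y\xi,\qquad y=p\Big(\sum_ig^+(w_i)-(k-1)\Big)$$

Thus $p=\xi y^*y\xi\leq\|y\|^2\xi^2$, as required.
\end{proof}

\section{Wishart diagrams}

Let $A=\mathbb C^n$, $B=\mathbb C^d$ and $N=\min(n,d)$. From now on $N\to\infty$, the product $nd$ is bounded by a fixed power of $N$, and $s/nd\to c\in(0,\infty)$. An event has overwhelming probability if its complement has probability $O(N^{-r})$ for every $r$.

Let $\mathcal M$ be the algebra of operators on $A\otimes B_1\otimes\ldots\otimes B_k$, and let $W_i\in\mathcal M$ be the copy of $W$ acting on $A\otimes B_i$. We regard $\mathcal M$ as a Hilbert space, using its normalized trace. Unless stated otherwise, norms of maps $\mathcal M\to\mathcal M$ refer to this structure, while norms of elements of $\mathcal M$ are operator norms.

\begin{definition}
The basic operators on $\mathcal M$ are the following self-adjoint maps:
\begin{enumerate}
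\item The left and right multiplications by $W_i$, denoted $L_i$ and $R_i$.

\item The normalized partial trace over $B_i$, tensored with $1_{B_i}$, denoted $E_i$.

\item The left and right multiplications by the flips $B_i\leftrightarrow B_j$.
\end{enumerate}
\end{definition}

A product of basic operators, applied to $Z\in\mathcal M$, is a contraction of $Z$ with copies of $W$. We record such contractions as follows.

\begin{definition}
A diagram consists of a frame, one $Z$-box, finitely many unlabeled $W$-boxes, and wires.
\begin{enumerate}
\item The frame and the $Z$-box each have row legs $A,B_1,\ldots,B_k$ and column legs $A,B_1,\ldots,B_k$. A $W$-box has row legs $A,B$ and column legs $A,B$.

\item The sources are the row legs of the frame and the column legs of the boxes. The other legs are the targets.

\item The wires form a bijection from sources to targets, preserving the type $A$ or $B$.
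\end{enumerate}
We say that $A$, or $B_i$, is bare if a wire joins the two legs of the frame having this name.
\end{definition}

Given a diagram $\Gamma$, we put an index on each wire, multiply the corresponding entries of the boxes, and sum, with the indices at the frame being prescribed. This produces a matrix $\Gamma(W,Z)\in\mathcal M$, linear in $Z$.

For a polynomial $F$ in the entries of $G,\bar G$, the Wick ordering is defined by ${:}F{:}=\exp(-\sum\partial\bar\partial)F$, with the sum over all the entries. Its expectation is $F(0)$. With $a_N=(nd/s)^{1/2}$, we associate to a diagram having $m$ $W$-boxes the random map
$$[\Gamma]:\mathcal M\to\mathcal M,\qquad[\Gamma](Z)=a_N^{-m}\,{:}\Gamma(W,Z){:}$$
and we extend this notation linearly to finite combinations of diagrams.

Let $\mathcal H$ be the Hilbert space having the diagrams as orthonormal basis. We define $\ell_i\Gamma$ by inserting a new $W$-box in the two wires leaving the row legs $A,B_i$ of the frame. This is an isometry of $\mathcal H$. Its range is spanned by the diagrams in which these two legs are wired to the same $W$-box, so the ranges of $\ell_1,\ldots,\ell_k$ are orthogonal. Since each diagram is finite, these isometries form a multiple of the Fock representation, which justifies the notation. Using the column legs of the frame instead, we obtain isometries $\ell_1',\ldots,\ell_k'$ with the same properties.

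Each basic operator $Y$ has a self-adjoint model $y$ on $\mathcal H$:
\begin{enumerate}
\item The models of $L_i,R_i$ are $(1+a\ell_i)(1+a\ell_i^*)$ and $(1+a\ell_i')(1+a\ell_i'^*)$.

\item The model of $E_i$ is the projection $e_i$ onto the diagrams in which $B_i$ is bare.

\item The model of a left or right flip exchanges the two corresponding row or column legs of the frame.
\end{enumerate}

\begin{lemma}\label{wick}
For each basic operator $Y$ there is a deterministic linear map $\hat Y$ on the span of the diagrams, adding at most one box, such that $Y\circ[\Gamma]=[\hat Y\Gamma]$. On the span of the diagrams with at most $M\geq2$ $W$-boxes we have
$$\|\hat Y-y\|\leq CM^C/N+C|a_N-a|$$
for $N$ large, with $C$ depending only on $k,c$.
\end{lemma}

\begin{proof}
For the flips we can take $\hat Y=y$. The map $E_i$ joins the two legs $B_i$ of the frame, divides by $d$, and adds a new bare wire. If $B_i$ was bare, a loop of value $d$ appears and we recover $\Gamma$. Otherwise we get $1/d$ times another diagram.

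Consider now $L_i$. Under the Wick ordering, multiplication by an entry $G_{x\nu}$ becomes $G_{x\nu}+\partial/\partial\bar G_{x\nu}$, and similarly for $\bar G_{x\nu}$. Let $F=\prod_vW_{x_vy_v}$, and let $F_v,F_{vv'}$ be this product with the indicated factors removed. We obtain $W_{xy}\,{:}F{:}={:}F'{:}$, where:
\begin{align*}
F'&=W_{xy}F+\delta_{xy}F+\frac1s\sum_v\delta_{yx_v}\big(W_{xy_v}+\delta_{xy_v}\big)F_v\\
&\quad+\frac1s\sum_v\delta_{xy_v}W_{x_vy}F_v+\frac1{s^2}\sum_{v\neq v'}\delta_{yx_v}\delta_{xy_{v'}}W_{x_{v'}y_v}F_{vv'}
\end{align*}

In $L_i\circ[\Gamma]$, the double index $x$ sits at the new row legs $A,B_i$ of the frame, while $y$ sits at the old ones and is summed. Each term is thus a diagram, multiplied by the values of its loops without boxes. The symbols involving $x$ cannot be part of a loop. The symbol $\delta_{yx_v}$ closes a loop of value $n$ exactly when the old leg $A$ is wired to $v$, and a loop of value $d$ exactly when the old leg $B_i$ is wired to $v$.

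Both loops appear precisely when $\Gamma=\ell_i\Gamma'$ and $v$ is the inserted box. The two corresponding terms of the first line are then $\Gamma$ and $\Gamma'$, each with coefficient $nd/s=a_N^2$. Every other term in the three sums has coefficient $O(1/N)$. Taking into account the normalization of $[\Gamma]$, the leading terms add up to:
$$a_N\ell_i+1+a_N^2\ell_i\ell_i^*+a_N\ell_i^*=(1+a_N\ell_i)(1+a_N\ell_i^*)$$

The case of $R_i$ is symmetric. In all cases the remainder is a matrix with entries $O(M^2/N)$. An entry vanishes unless its two diagrams differ in a bounded number of boxes and wires. Thus each row and each column has at most $M^{O(1)}$ nonzero entries, and the Schur test gives the estimate.
\end{proof}

We set $\varepsilon_N=N^{-1/2}+C|a_N-a|$. We write $\mathbf Y$ for the tuple of basic operators, and $\mathbf y$ for the tuple of their models.

\begin{theorem}\label{norm}
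Let $Q$ be a deterministic noncommutative polynomial, possibly depending on $N$, of degree at most $\log^5N$, with coefficients in a fixed matrix algebra. With overwhelming probability,
$$\|Q(\mathbf Y)\|\leq\Big(1+\frac1{\log N}\Big)\sup_{\mathbf z}\|Q(\mathbf z)\|$$
where $\mathbf z$ ranges over the tuples of operators on $\mathcal H$ whose components are within $\varepsilon_N$ of those of $\mathbf y$.
\end{theorem}

\begin{proof}
Call the supremum $K$, and assume first that the coefficients are scalars. The set of tuples $\mathbf z$ is stable under taking adjoints, so the formal adjoint $Q^*$ satisfies $\|Q^*(\mathbf z)\|\leq K$ as well.

Let $q=\lceil\log^3N\rceil$ and $M=\lceil\log^9N\rceil$. For each basic operator, define $z$ to be $\hat Y$ on the diagrams with at most $M$ $W$-boxes, and $y$ on the other diagrams. By Lemma \ref{wick}, the resulting tuple $\mathbf z$ is admissible for $N$ large. If $\Gamma_0$ is the diagram of the identity map, then, since $2q\deg Q\leq M$:
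$$(Q^*Q)^q(\mathbf Y)=\big[(Q^*Q)^q(\mathbf z)\Gamma_0\big]$$

The vector inside the brackets has norm at most $K^{2q}$. Taking expectations removes all the diagrams having a $W$-box. There remain $2(2k)!$ diagrams, and the corresponding maps have trace at most $n^2d^{2k}$. Thus:
$$\mathbb E\|Q(\mathbf Y)\|^{2q}\leq\mathbb E\,Tr\big((Q^*Q)^q(\mathbf Y)\big)\leq2(2k)!\,n^2d^{2k}K^{2q}$$

By Markov's inequality, the bound in the statement fails with probability at most $N^{O(1)}e^{-\log^2N}$. For matrix coefficients, we apply the same computation to each diagonal entry of $(Q^*Q)^q$.
\end{proof}

The left multiplication by an element of $\mathcal M$ has the same norm as that element. So for a fixed polynomial $Q$ and a fixed $\eta>0$ we have, with overwhelming probability:
\begin{equation}\label{strong}
\|Q(W_1,\ldots,W_k)\|\leq\|Q(w_1,\ldots,w_k)\|+\eta
\end{equation}

Applying this to a large constant minus $Q$, we see that lower bounds on self-adjoint polynomials also pass from the $w_i$ to the $W_i$, up to $\eta$.

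\section{The marginal map}

In this section $c>c_k$, $c\neq1$ and $s=\lfloor cnd\rfloor$, so that $\varepsilon_N=O(N^{-1/2})$. Let $P_i$ be the support projection of $W_i$, and $P=P_1\wedge\ldots\wedge P_k$. Every extension of $W$ must be supported by $P$. Our aim is to show that small errors in a marginal can be corrected without leaving this support.

We first check that $\mathcal H$ is an $\mathcal A$-bimodule. The models of the $L_i$ define a left action. Those of the $R_i$ define a right action, because the transposition in the basis of $\mathcal F$ is an anti-automorphism of $\mathcal A$ fixing the $w_i$. Let $\omega$ be the projection onto the diagrams in which $A$ is bare and the row leg $B_i$ of the frame is wired to its column leg $B_j$. By inspection:
$$[\ell_i,\ell_j']=0,\qquad[\ell_i^*,\ell_j']=\omega,\qquad\ell_i\omega=\ell_j'\omega$$

With $U=1+a\ell_i$ and $V=1+a\ell_j'$, this gives $[UU^*,VV^*]=a^2(U\omega V^*-V\omega U^*)=0$. The two actions therefore commute, and we write them $xZy$. We take the actions of $p_i,p$ as models for the multiplications by $P_i,P$.

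\begin{proposition}\label{rate}
Let $X$ be a fixed polynomial in the basic operators and in the left and right multiplications by $P_1,\ldots,P_k,P$. Let $x$ be the same polynomial in their models. With overwhelming probability:
$$\|X\|\leq\Big(1+\frac1{\log N}\Big)\|x\|+N^{-1/3}$$
\end{proposition}

\begin{proof}
The extreme nonzero eigenvalues of $W$ converge to $(1\pm a)^2$, see \cite{bsi}. By Gaussian concentration of the singular values of $G$, with overwhelming probability all the nonzero eigenvalues lie in $[(1-a)^2/2,b]$, where $b=2(1+a)^2$. Consider the polynomials:
$$p_{i,m}=1-(1-w_i/b)^m,\qquad p_{(m)}=\Big(\frac1k\sum_ip_{i,m}\Big)^m$$

The first one approximates $p_i$ with error $e^{-\beta m}$, for some $\beta>0$. When evaluated at $W_i$, it approximates $P_i$ in the same way.

By Lemma \ref{support} (1), the $k\times k$ matrix with entries $(1-p_i)(1-p_j)+\delta_{ij}p_i$ is at least $\delta^2$. Using \eqref{strong} and a large fixed $m$, the corresponding matrix for the $P_i$ is at least $\delta^2/2$. So the row $(1-P_1,\ldots,1-P_k)$ is bounded below on $\oplus_i\ker P_i$, and the nonzero eigenvalues of $\sum_i(1-P_i)$ are at least $\delta^2/2$. The same gap holds for $\sum_i(1-p_i)$. After decreasing $\beta$, it follows that $p_{(m)}$ approximates $p$, and its evaluation at the $W_i$ approximates $P$, with error $(m+1)e^{-\beta m}$, for all $m$.

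Now take $m=\lceil\log^2N\rceil$, and substitute these polynomials in $X$ and $x$. The errors are smaller than any power of $1/N$, and the degree is $O(\log^4N)$. For a contraction $y$ and $\|z-y\|\leq\varepsilon$ we have $\|z^m-y^m\|\leq(1+\varepsilon)^m-1$. Using this twice, an $\varepsilon_N$-perturbation of the models changes our polynomial by $O(m^2\varepsilon_N)=o(N^{-1/3})$. Theorem \ref{norm} now gives the result.
\end{proof}

Let $E=E_2\ldots E_k$ be the normalized marginal on $A\otimes B_1$, with model $e=e_2\ldots e_k$. Let $U_\pi$ be the permutation operators on $B^{\otimes k}$, and $S=\sum_{\pi\in S_k}U_\pi$. Thus $S/k!$ is the projection onto $A\otimes Sym^kB$. We write $Z^{(j)}$ for the conjugate of $Z$ by the flip $B_1\leftrightarrow B_j$, with $Z^{(1)}=Z$. The notations $SZ$ and $Z^{(j)}$ are used for the models on $\mathcal H$ too.

For $x\in\mathcal A$ we write $x\Omega=\sum_I\alpha_I(x)\ell_I\Omega$. We denote by $I\Gamma J$ the diagram $\Gamma$ with boxes of indices $I$ inserted at left, and of indices $J$ inserted at right, both read from left to right. A string of $\Gamma$ is a path which starts at a row leg of the frame, follows the wires, and leaves each box by the column leg having the same name as the row leg by which it entered. There is one $A$-string, and the $k$ $B$-strings define a permutation of $\{1,\ldots,k\}$.

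\begin{lemma}\label{rules}
Let $x$ be a reduced word with last index $i$, and $y$ a reduced word with first index $j$. For an empty word, the conditions below on its index are omitted.
\begin{enumerate}
\item If $A$ or $B_i$ is bare in $\Gamma$, then $x\Gamma=\sum_I\alpha_I(x)I\Gamma$, and each sequence $I$ which occurs contains all the indices of $x$. The same holds on the right.

\item If $A$ is not bare, and $B_i,B_j$ are bare, then $x\Gamma y=\sum_{I,J}\alpha_I(x)\alpha_J(y)I\Gamma J$.

\item The projection $e$ commutes with both actions of $C^*(1,w_1)$, and $e(zZ)=\mathcal E(z)Z$ for $z\in\mathcal A$ and $Z\in e\mathcal H$.

\item We have $e(SzZ^{(l)}z')=e(zZ^{(l)}z')$ for $z,z'\in\mathcal A$, $Z\in e\mathcal H$ and any $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a vector $V$ with $\ell_i^*V=0$ we have $g(w_i)V=\sum_{r\geq0}\hat g(r)\ell_i^rV$, where the coefficients do not depend on $V$ or $i$, and $\hat g(0)=\int g\,d\mu_c$. If $g$ is centered, the result is killed by $\ell_l^*$ for $l\neq i$. Our assumption gives $\ell_i^*\Gamma=0$, so we can apply the letters of $x$ one after the other.

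(2) We apply (1) on the right. Since $A$ is not bare, the formula $[\ell_i^*,\ell_l']=\omega$ shows that $\ell_i^*(\Gamma J)=0$. The argument in (1) then applies on the left.

(3) The isometries $\ell_1,\ell_1'$ do not affect the bareness of $B_2,\ldots,B_k$, which gives the commutation. For the formula, it is then enough to treat a nonempty reduced word $z$ with last index different from $1$. By (1), both sides vanish.

(4) The diagrams in $e\mathcal H$ define the trivial permutation. This property is preserved by the $\ell_i,\ell_i'$, by their adjoints, and by conjugation by flips. It is destroyed by $U_\pi$ for $\pi\neq1$.
\end{proof}

The marginal map acts on the space $\mathcal K=P_1E(\mathcal M)P_1$ of operators on the support of $W$. It is given by:
$$T:\mathcal K\to\mathcal K,\qquad T(Z)=E\Big(SP\sum_{j=1}^kZ^{(j)}P\Big)$$

The element $p$ is permutation-invariant. By Lemma \ref{rules} (4), the model of $T$ therefore acts on $\mathcal K_\infty=p_1(e\mathcal H)p_1$ by:
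$$t(Z)=\sum_{j=1}^ke\big((pZp)^{(j)}\big)$$

\begin{proposition}\label{four}
There is a polynomial $\chi$ of degree $4$, with $\chi(0)=1$, such that $\chi(t)=0$ on $\mathcal K_\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of diagrams in $e\mathcal H$ in which $A$ or $B_1$ is bare. Then $\mathcal K_\infty$ is the closed span of the vectors $Z\in\mathcal K_\infty$ orthogonal to $\mathcal B$, and of the vectors $p_1\Gamma p_1$ with $\Gamma\in\mathcal B$. We show that $t$ multiplies each of these by one of four positive numbers. We use Lemma \ref{support} (2) throughout.

\smallskip

{\em Case 1: $Z\perp\mathcal B$.} We have $pZp=\theta^2\zeta_1^*Z\zeta_1$. The words of $\zeta_1$ do not start with the index $1$, and $A$ is not bare in the diagrams of $Z$, so Lemma \ref{rules} (2) applies. In all the resulting diagrams $B_1$ is not bare, so the terms with $j\neq1$ vanish. For $j=1$, the projection $e$ keeps only the term where both words are empty. Thus $t(Z)=\theta^2Z$.

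\smallskip

{\em Case 2: $Z=p_1\Gamma p_1$, with $B_1$ bare and $A$ not bare.} Here $pZp=p\Gamma p$, and $\Gamma^{(j)}=\Gamma$. Lemma \ref{rules} (2) applies to all reduced words, and gives $e(p\Gamma p)=\mathcal E(p)\Gamma\mathcal E(p)$. Thus $t(Z)=k\theta^2Z$.

\smallskip

{\em Cases 3 and 4: $Z=p_1\Gamma p_1$, with $A$ bare.} We have:
$$e(pZp)=\theta^2p_1\,e(\zeta_1\Gamma\zeta_1^*)\,p_1$$

Let $\Gamma'$ be a diagram in $e\mathcal H$. If $A$ is not bare in $\Gamma'$, then by Lemma \ref{rules} (2) it is not bare in any diagram of $\zeta_1^*\Gamma'\zeta_1$. So $\langle\zeta_1\Gamma\zeta_1^*,\Gamma'\rangle=\langle\Gamma,\zeta_1^*\Gamma'\zeta_1\rangle=0$. If $A$ is bare in $\Gamma'$, then Lemma \ref{rules} (1) gives, with the real numbers $\alpha_I=\alpha_I(\zeta_1)$:
$$\langle\zeta_1\Gamma\zeta_1^*,\Gamma'\rangle=\langle\zeta_1\Gamma,\Gamma'\zeta_1\rangle=\sum_{I,J}\alpha_I\alpha_J\langle I\Gamma,\Gamma'J\rangle$$

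Suppose that $I\Gamma=\Gamma'J$. Erasing the boxes on the $A$-string gives $\Gamma=\Gamma'$, and reading on which $B$-strings these boxes lie gives $I=J$.

If $B_1$ is bare in $\Gamma$, then $I\Gamma=\Gamma I$ for any $I$, and $\Gamma^{(j)}=\Gamma$. We obtain:
$$t(Z)=k\theta^2\Big(\sum_I\alpha_I^2\Big)Z$$

If $B_1$ is not bare in $\Gamma$, then the $B_1$-string meets a box which is not on the $A$-string. So $I\Gamma=\Gamma I$ holds exactly when $I$ does not contain $1$. Moreover, the existence of such a box is preserved by the $\ell_i,\ell_i'$ and their adjoints. Thus $B_1$ is not bare in any diagram of $p\Gamma p$, and the terms with $j\neq1$ vanish. We obtain:
$$t(Z)=\theta^2\Big(\sum_{I\not\ni1}\alpha_I^2\Big)Z$$

Both sums are finite, and at least $\alpha_\emptyset^2=1$. If $t_1,\ldots,t_4$ are the four numbers found, we can take $\chi(x)=\prod_r(1-x/t_r)$.
\end{proof}

\begin{theorem}\label{inverse}
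There is a constant $K$ such that, with overwhelming probability, $T$ is bijective and $\|T^{-1}(Z)\|\leq K\|Z\|$ for any $Z\in\mathcal K$, in operator norm.
\end{theorem}

\begin{proof}
We apply Proposition \ref{rate} to $\chi(T)$, composed with the projection $Z\mapsto P_1E(Z)P_1$ onto $\mathcal K$. The model vanishes by Proposition \ref{four}. Thus $\chi(T)$ has norm at most $N^{-1/3}$ on the Hilbert space $\mathcal K$.

On $\mathcal K$ we have $\|Z\|_2\leq\|Z\|\leq\sqrt{nd}\,\|Z\|_2$. Since $nd$ is polynomial in $N$, there is a fixed integer $r$ such that:
$$\|\chi(T)^rZ\|\leq\sqrt{nd}\,N^{-r/3}\|Z\|\leq\frac12\|Z\|$$

Write $1-\chi(x)^r=x\psi(x)$, with $\psi$ a fixed polynomial. Then $T$ has inverse $\psi(T)(1-\chi(T)^r)^{-1}$. Since $\|T(Z)\|\leq k\cdot k!\,\|Z\|$, this inverse is bounded independently of $N$.
\end{proof}

\section{The main result}

We first treat the range below the threshold.

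\begin{proposition}\label{below}
If $s/nd\to c\in(0,c_k)$, there is $\eta>0$ such that, with probability tending to $1$, the state $\rho$ is at trace distance at least $\eta$ from every $k$-extendible state.
\end{proposition}

\begin{proof}
For $h(x)=(\sqrt x+\varepsilon)^{-1}$ we have $\int xh\,d\mu_c\leq f(c)$ and $\int h^{-1}d\mu_c=f(c)+\varepsilon$. Taking $\varepsilon$ small and approximating, we find a real polynomial $h$, strictly positive on $supp(\mu_c)$, and a number $b$, such that:
$$\int xh\,d\mu_c<b<\frac{k-1}{k\int h^{-1}d\mu_c}$$

By Proposition \ref{witness} and \eqref{strong}, with overwhelming probability we have $\sum_ih(W_i)\geq kb$, and $\|h(W)\|$ is bounded by a constant. Evaluating the first inequality in an extension shows that $Tr(\rho'h(W))\geq b$ for every $k$-extendible state $\rho'$. On the other hand, the Marchenko-Pastur theorem gives $Tr(\rho h(W))\to\int xh\,d\mu_c$ in probability.
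\end{proof}

Above the threshold, we start from the free solution and correct its marginal.

\begin{proposition}\label{above}
Assume $c>c_k$, $c\neq1$ and $s=\lfloor cnd\rfloor$. With overwhelming probability, there is a positive $\sigma\in\mathcal M$, supported by $A\otimes Sym^kB$, such that $E(\sigma)=W_1$.
\end{proposition}

\begin{proof}
Let $\sigma_\infty,\kappa$ be as in Theorem \ref{free}, and $K$ as in Theorem \ref{inverse}. Fix $\eta>0$ with $2\eta(1+kK)<\kappa$. Choose a self-adjoint polynomial $Q$, invariant under permutations of its $k$ variables, such that $\|Q(w)-\sigma_\infty\|\leq\eta$. We write $Q(W)=Q(W_1,\ldots,W_k)$.

We have $pQ(w)p+\kappa(1-p)\geq\kappa-\eta$. Proposition \ref{rate}, applied to the left multiplication by a large constant minus this polynomial, gives:
$$PQ(W)P\geq(\kappa-2\eta)P$$

The matrices $P$ and $Q(W)$ commute with the $U_\pi$. Thus the error in the marginal,
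$$\Delta=W_1-E\big(SPQ(W)P\big)$$
is a self-adjoint element of $\mathcal K$. The map $Z\mapsto\Delta E(Z)$ has norm $\|\Delta\|$, and can be written as:
$$Z\mapsto W_1E(Z)-E\big(SPQ(W)PE(Z)\big)$$

By Lemma \ref{rules} (3,4), its model is $e$ followed by the left action of $w_1-\mathcal E(pQ(w)p)$. This element equals $\mathcal E(p(\sigma_\infty-Q(w))p)$, so its norm is at most $\eta$. Proposition \ref{rate} gives $\|\Delta\|\leq2\eta$.

Let $Z=T^{-1}(\Delta)$. Since $T$ commutes with taking adjoints, $Z$ is self-adjoint, and $\|Z\|\leq2K\eta$. We set:
$$\sigma=S\cdot P\Big(Q(W)+\sum_{j=1}^kZ^{(j)}\Big)P$$

The second factor is at least $(\kappa-2\eta-2kK\eta)P\geq0$, and commutes with the $U_\pi$. Thus $\sigma$ is positive and supported by $A\otimes Sym^kB$. Finally, $E(\sigma)=W_1-\Delta+T(Z)=W_1$.
\end{proof}

Combining the two propositions gives the theorem in the introduction, in a slightly stronger form.

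\begin{theorem}\label{main}
Fix $k\geq2$, and let $n,d\to\infty$, with $\log n\asymp\log d$ and $s/nd\to c\in(0,\infty)$. Let $c_k$ be the solution of $f(c_k)^2=1-1/k$. With probability tending to $1$:
\begin{enumerate}
\item If $c<c_k$, the trace distance from $\rho$ to the $k$-extendible states is at least a positive constant.

\item If $c>c_k$, then $\rho$ is $k$-extendible, with an extension supported by $A\otimes Sym^kB$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{below}. For the second, pick $c'\in(c_k,c)$ with $c'\neq1$, and let $s'=\lfloor c'nd\rfloor$. For each of the $s$ cyclic intervals $J\subset\mathbb Z/s\mathbb Z$ of length $s'$, let $G_J$ be formed by the corresponding columns of $G$. Then:
$$GG^*=\frac1{s'}\sum_JG_JG_J^*$$

Since $s$ is polynomial in $N$, with overwhelming probability Proposition \ref{above} applies to all the matrices $G_JG_J^*/s'$ at once. We add their extensions and normalize. The resulting state is supported by $A\otimes Sym^kB$, so its $k$ marginals coincide, and they equal $\rho$.
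\end{proof}

We turn to channels. Given a Haar distributed isometry $V:\mathbb C^n\to\mathbb C^d\otimes\mathbb C^s$, let $\Phi:M_n(\mathbb C)\to M_d(\mathbb C)$ be given by $\Phi(x)=(id\otimes Tr)(VxV^*)$.

\begin{theorem}
Let $n,d\to\infty$, with $\log n\asymp\log d$. The following hold with probability tending to $1$:
\begin{enumerate}
\item If $s/nd\to c\in(0,\infty)$, then $\Phi$ is antidegradable for $c>c_2$, and is not antidegradable for $c<c_2$.

\item A channel chosen from the normalized Lebesgue measure on all the channels $M_n(\mathbb C)\to M_d(\mathbb C)$ is antidegradable. Its quantum and private capacities are zero.

\item A state chosen from the normalized Lebesgue measure on all the states of $\mathbb C^n\otimes\mathbb C^d$ is $3$-extendible and not $4$-extendible, on either side. Its one-way distillable entanglement and secret key are zero, in both directions.
\end{enumerate}
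\end{theorem}

\begin{proof}
(1) The Choi matrix of $\Phi$ has the law of $(D^{-1/2}\otimes1)W(D^{-1/2}\otimes1)$, where $D=(id\otimes Tr)W$, see \cite{knp}. Conjugation by an invertible matrix on $A$ preserves extendibility in both directions. A channel is antidegradable if and only if its normalized Choi matrix is $2$-extendible on the output side \cite{mlu}, so Theorem \ref{main} applies.

(2) For $s=nd$, the law of $\Phi$ is the Lebesgue measure \cite{knp}. We have $f(1)^2=64/9\pi^2>1/2$, so $c_2<1$. For an antidegradable channel, the environment can reproduce the output of any number of uses. By data processing, both capacities vanish.

(3) For $s=nd$, the law of $\rho$ is the Lebesgue measure \cite{zso}, and $2/3<64/9\pi^2<3/4$ gives $c_3<1<c_4$. We apply Theorem \ref{main} on each side. A state which is $2$-extendible on $B$ yields no secret key, hence no distillable entanglement, by communication from $A$ to $B$, see \cite{mcl}, \cite{mlu}.
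\end{proof}

Two related questions are not covered by these results. The hierarchy of \cite{dps} has a stronger form, in which the partial transposes of the extension must be positive as well, and for that form we only obtain the lower bound $c_k$ on the threshold. Also, a uniformly distributed state on $\mathbb C^d\otimes\mathbb C^d$ typically has a non-positive partial transpose, and we do not know whether it can be distilled with two-way communication. The examples of Faisal \cite{fai} show that a non-positive partial transpose alone does not decide this.

\end{document}
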